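\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\Var{\mathrm{Var}}
\def\Tr{\mathrm{Tr}\,}
\def\mix{\mathrm{mix}}
\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}

\title{Cutoff and a freezing transition\\ for block shuffles with a public schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of a block shuffle, a deck of $n$ cards is split at random into blocks of prescribed sizes, in full view of an observer, and then every block is shuffled in private. We determine when the observer loses track of the entire permutation. If the number of blocks is of order $n$, and $K$ is the size of the block containing a given card, then there is total variation cutoff at time
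$$\min_{0<s\le 1}\frac{(1+s)\log n}{-\log \E K^{-s}}\,.$$
This gives the sharp number of rounds for the Rackoff--Simon mix network with a given load and a given fraction of compromised servers. It also gives the sharp mixing time of the shuffle that handles $k$ cards at a time, previously known for $k=2$ (Mironov, 2026). For $k\geq 4$ the minimum is attained at some $s<1$, and the second moment method gives the wrong constant.
\end{abstract}

\section{Introduction}

The {\bf type} of a partition of $[n]=\{1,\dots,n\}$ is the list of its block sizes. Given types $\mu^{1},\dots,\mu^{t}$, let $\pi_1,\dots,\pi_t$ be independent uniformly random partitions of these types; we call this sequence the {\bf schedule}. In round $i$ of the {\bf block shuffle}, the cards are moved by a uniform element $g_i$ of the group $S_{\pi_i}\leq S_n$ preserving each block of $\pi_i$. The $g_i$ are independent given the schedule. An observer sees the schedule but not the $g_i$, so her knowledge of $X=g_t\cdots g_1$ is its conditional law $\nu$ given the schedule. We are interested in the {\bf quenched distance}
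$$\Delta:=\|\nu-U\|_{\mathrm{TV}},$$
where $U$ is the uniform measure on $S_n$. If the schedule is hidden too, we get a conjugacy-invariant walk, of the kind first analysed by Diaconis and Shahshahani \cite{DS}.

The basic question is how many rounds make $\Delta$ small. It goes back to the work of Rackoff and Simon \cite{RS} on traffic analysis, where cards are encrypted messages and a block is the set of messages that meet at a server. They obtained a polylogarithmic bound; for improvements and variants of the model see \cite{CKKL,BFT,GKK,IDG}. Goodrich and Mitzenmacher \cite{GM} and Larsen, Obremski and Simkin \cite{LOS} studied shufflers who can handle only $k$ cards at a time. Their guarantees concern the locations of individual cards, and allow adversaries stronger than ours. Czumaj \cite{Cz} showed that $O(\log n)$ random perfect matchings mix any fixed fraction of the deck, and the whole deck is now known to mix in $O(\log n)$ rounds for the deterministic schedule of the Thorp shuffle \cite{Thorp}.

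Sharp constants are available in two directions. The quenched law of \emph{one card} is the repeated averages process, which has cutoff at an entropic time by Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ} and Caputo, Quattropani and Sau \cite{CQS}. For the \emph{whole deck}, the closest result to ours is by Mironov \cite{Mir}: improving on an $O(n\log n)$ bound of Anari, he proved that one random pair per round gives mixing time $2n\log n+O(n)$. His upper bound is a second moment computation. To our knowledge, the whole-deck threshold has remained open for the shuffles with $k\geq3$ and for the Rackoff--Simon network.

To state our first result, let $K_i$ be the size of the block of $\pi_i$ containing the position $1$, and put
\begin{equation}\label{e.Phi}
\phi_i(s):=-\log\E K_i^{-s},\qquad \Phi(s):=\sum_{i=1}^t\phi_i(s),\qquad \Psi:=\max_{0\leq s\leq1}\frac{\Phi(s)}{1+s}\,.
\end{equation}
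When the rounds are identically distributed, $t_\mix(\delta)$ is the least $t$ with $\E\Delta\leq\delta$. We say that there is {\bf cutoff} at $t_*$ if $t_\mix(\delta)\sim t_*$ for every $\delta\in(0,1)$.

\begin{theo}[{\bf Block shuffle cutoff}]\label{t.main}
Fix $c,\eps\in(0,1)$, and assume that each of the types has at least $cn$ blocks. The following hold as $n\to\infty$, uniformly in $t$ and in the types.
\begin{enumerate}
\item[i)] If $\Psi\geq(1+\eps)\log n$, then $\E\Delta\to0$.
\item[ii)] If $\Psi\leq(1-\eps)\log n$, then $\E\Delta\to1$.
\end{enumerate}
In particular, if all rounds have the same type, not consisting of singletons only, and $\phi$ is the common value of the $\phi_i$, then there is cutoff at
\begin{equation}\label{e.tstar}
t_*=\min_{0<s\leq1}\frac{(1+s)\log n}{\phi(s)}\,.
\end{equation}
\end{theo}

The value $s=1$ is the prediction of the second moment method. It is the minimizer, for instance, when all blocks have the same size. But it is not always the minimizer, as the {\bf $k$-buffer shuffle} shows. Here every round has one block of size $k$, and $n-k$ singletons.

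\begin{theo}[{\bf Buffer shuffle}]\label{t.buffer}
The $k$-buffer shuffle has cutoff at the following times.
\begin{enumerate}
\item[i)] For $k=2,3$, at $\frac{2}{k-1}\,n\log n$.
\item[ii)] For fixed $k\geq4$, at
$$\Big(1+s_k+\frac1{\log k}\Big)\frac nk\log n,$$
where $s_k\in(0,1)$ solves $k^s=1+(1+s)\log k$. This is smaller than $\frac2{k-1}\,n\log n$ by a constant factor.
\item[iii)] For $k\to\infty$ with $k\leq(1-c)n$, at $\log n\big/\log\frac n{n-k}$.
\end{enumerate}
\end{theo}

For comparison, a single card mixes at time $\frac{n\log n}{k\log k}$ when $k$ is fixed \cite{CQS}. The change between i) and ii) is of the same nature as the {\bf freezing transition} of directed polymers on trees \cite{DeSp}: for $k\geq4$, the second moment is dominated by trajectories that no card actually follows.

In the {\bf Rackoff--Simon network}, there are $n$ messages and $M$ servers. In each round, every message goes to an independent uniformly chosen server, and the observer sees this traffic. A fraction $\beta$ of the servers are compromised and hide nothing, so their messages form singleton blocks. The messages at each of the other servers form one block.

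\begin{theo}[{\bf Mix networks}]\label{t.mix}
Let $n/M\to\alpha\in(0,\infty)$, let the fraction of compromised servers tend to $\beta\in[0,1)$, and let $Z$ be Poisson with mean $\alpha$. The Rackoff--Simon network has cutoff at the time \eqref{e.tstar}, with
$$\phi(s)=-\log\big(\beta+(1-\beta)\,\E(1+Z)^{-s}\big).$$
For $\alpha=1$ and $\beta=0$, this time is $2\log n/\log\frac e{e-1}\approx4.36\log n$. If instead $n/M\to\infty$ and $\beta\in(0,1)$, then there is cutoff at $\log n/\log(1/\beta)$.
\end{theo}

We do not determine the cutoff window, and our proof does not cover types with $o(n)$ blocks. We expect the formula to persist there.

\begin{conj}[{\bf Large blocks}]
Theorem~\ref{t.main} remains true if each type is only assumed to have $n^{1-o(1)}$ blocks.
\end{conj}

Here is a heuristic for \eqref{e.Phi}. The trajectory followed by a card has quenched probability $w=\prod_i1/K_i$, with independent factors. The evidence that this card gives to the observer is about $\min(1,nw)$, hence the total evidence is
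$$n\,\E\min(1,nw)\leq n^{1+s}e^{-\Phi(s)}\qquad\text{for every }s\in[0,1].$$
By large deviations theory, the best $s$ should give the right exponent.
\medskip

\noindent{\bf Sketch for the lower bound.} An inequality for permanents shows that Hellinger distances of single cards add up, even though the cards are dependent. To estimate their sum, we cut the schedule into two halves, each of which has enough trajectories of probability larger than $2/n$. The halves are joined by a uniform permutation, and this gives the required concentration.
\medskip

\noindent{\bf Sketch for the upper bound.} We decompose the density of $\nu$ according to the number $j$ of cards that its components depend on. For $j\leq\eta n$, we work in $L^{1+s}$. The main tool is a moment inequality on $S_n$ that loses only a factor $16^j$. We apply it once for each long stretch of rounds, so that this loss is negligible. For $j>\eta n$, the $L^2$ norm turns out to suffice even in the frozen regime, and we bound it by estimating Kostka numbers.
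\medskip

\noindent{\bf Organization of paper.} Section~\ref{s.prelim} collects some elementary facts. Section~\ref{s.redu} contains two reductions, one for each bound, from the deck to small sets of cards. Theorem~\ref{t.main} is proved in Section~\ref{s.deck}, and Theorems~\ref{t.buffer} and~\ref{t.mix} in Section~\ref{s.appl}.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation and basic estimates}

Logarithms are natural, and $(n)_j=n(n-1)\cdots(n-j+1)$. The $L^p$ norms of functions on a finite set refer to the uniform probability measure. For a matrix, $\|\cdot\|$ is the Hilbert--Schmidt norm.

Each $\phi_i$ is nondecreasing and concave, with $\phi_i(0)=0$. Since $\E K_i^{-1}$ is the number of blocks divided by $n$, we have $\E K_i^{-s}\geq c$ for $s\in[0,1]$. In particular $t_*\geq\log n/\log(1/c)\to\infty$, so the last assertion of Theorem~\ref{t.main} follows from i) and ii). Write $q_i:=\P(K_i\geq2)$. From $1-x\leq-\log x\leq(1-x)/x$ we get
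\begin{equation}\label{e.q}
(1-2^{-s})\,q_i\leq\phi_i(s)\leq\frac{1-\E K_i^{-s}}{\E K_i^{-s}}\leq\frac{q_i}{\E K_i^{-s}}\,.
\end{equation}

A uniformly random rearrangement of a list of real numbers is {\bf negatively associated}, and so is a union of independent families of this kind \cite{JP}. Thus, for nonnegative functions of disjoint groups of these variables, all increasing or all decreasing, the expectation of the product is at most the product of the expectations. For example, if $K_i(x)$ is the size of the block of $\pi_i$ containing $x$, then for every $A\subset[n]$,
\begin{equation}\label{e.NA}
\E\prod_{x\in A}K_i(x)^{-s}\leq e^{-|A|\phi_i(s)}.
\end{equation}

\subsection{Changing the schedule}

The law of the schedule is invariant under relabelling the positions. We will use two consequences of this. The first one, for transpositions, is in \cite{Mir}. Write $X_i=g_i\cdots g_1$.

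\begin{lemma}\label{l.second}
The partitions $\Pi_i:=X_{i-1}^{-1}\pi_i$ of the cards are independent and uniform, of types $\mu^i$. If $X'$ is a second, conditionally independent run with the same schedule, then, given $(\pi_i,g_i)_{i\leq t}$, the permutation $X^{-1}X'$ is distributed as the block shuffle with schedule $(\Pi_i)_{i\le t}$.
\end{lemma}

\begin{proof}
The first claim holds because $\pi_i$ is independent of the past. For the second,
$$X_i^{-1}X_i'=\big(X_{i-1}^{-1}g_i^{-1}g_i'X_{i-1}\big)\,X_{i-1}^{-1}X_{i-1}',$$
and the bracketed factors are conditionally independent and uniform in $S_{\Pi_i}$.
\end{proof}

\begin{lemma}\label{l.refine}
Splitting some blocks of the types into smaller blocks cannot decrease $\E\Delta$.
\end{lemma}

\begin{proof}
Obtain $\pi_i'$ by splitting the blocks of $\pi_i$ uniformly at random into the prescribed sizes. We can write $g_i=\tau_ig_i'$, with $\tau_i$ uniform in $S_{\pi_i}$ and $g_i'$ uniform in $S_{\pi_i'}$. By convexity, revealing all the $\pi_i'$ and $\tau_i$ cannot decrease the expected distance. With $T_i=\tau_i\cdots\tau_1$, we have $X=T_t\,g_t''\cdots g_1''$, where $g_i''=T_{i-1}^{-1}g_i'T_{i-1}$. Thus $T_t^{-1}X$ is the block shuffle with schedule $(T_{i-1}^{-1}\pi_i')_{i\le t}$, and these partitions are independent and uniform of the new types.
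\end{proof}

\section{Reduction to small sets of cards}\label{s.redu}

\subsection{Adding up the evidence of single cards}

For a doubly stochastic $n\times n$ matrix $P$, let
$$F(P):=\sum_{x,y}\big(\sqrt{P(x,y)}-n^{-1/2}\big)^2.$$
The {\bf one-card matrix} of a schedule is $P(x,y)=\nu\{\sigma:\sigma(x)=y\}$. We will use the inequality of Carlen, Lieb and Loss \cite{CLL}: for nonnegative functions $v_1,\dots,v_r$ on $[r]$,
\begin{equation}\label{e.CLL}
\frac1{r!}\sum_{\sigma\in S_r}\prod_{x=1}^rv_x(\sigma(x))\leq\prod_{x=1}^r\Big(\frac1r\sum_{y=1}^rv_x(y)^2\Big)^{1/2}.
\end{equation}
See \cite{BC} for earlier connections between such inequalities and block shuffles.

\begin{propo}\label{p.onecard}
For every schedule, with one-card matrix $P$, we have $\Delta\geq1-e^{-F(P)/4}$.
\end{propo}

\begin{proof}
Applying \eqref{e.CLL} in each block of the last round replaces each $v_x^2$ by its block averages. Going backwards through all the rounds, we get
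\begin{equation}\label{e.CLLnu}
\E_\nu\prod_xv_x(\sigma(x))\leq\prod_x\Big(\sum_yP(x,y)v_x(y)^2\Big)^{1/2}.
\end{equation}
Let $Z(\sigma)=\prod_x\big(nP(x,\sigma(x))\big)^{1/4}$, which is positive on the support of $\nu$, and let $b_x=\sum_y\sqrt{P(x,y)/n}$. By \eqref{e.CLL} and \eqref{e.CLLnu}, both $\E_UZ$ and $\E_\nu Z^{-1}$ are at most $\prod_xb_x^{1/2}$. By Cauchy--Schwarz,
$$1-\Delta\leq\sum_\sigma\sqrt{\nu(\sigma)U(\sigma)}\leq\big(\E_UZ\;\E_\nu Z^{-1}\big)^{1/2}\leq\prod_xb_x^{1/2}.$$
It remains to note that $\sum_x(1-b_x)=F(P)/2$.
\end{proof}

\subsection{Harmonic functions of $j$ cards}\label{ss.harm}

Let $\cU_{\leq j}$ be the span of the functions on $S_n$ that depend on at most $j$ of the values $\sigma(x)$. Let $\cU_j$ be the orthogonal complement of $\cU_{\leq j-1}$ in $\cU_{\leq j}$, and write $f_j$ for the orthogonal projection of a function $f$ to $\cU_j$. We call $j$ the {\bf level}. By Young's rule, $\cU_j$ is the sum of the isotypic components indexed by the partitions $\lambda$ of $n$ with $\lambda_1=n-j$; see \cite{Sagan} for the standard representation theory used in this paper.

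In this subsection, $1\leq j\leq n/4$ and $N=n-j$. Let $I_j$ be the set of $j$-tuples of distinct elements of $[n]$; functions on $I_j$ are extended by zero to $[n]^j$. A function $u$ on $I_j$ is {\bf harmonic} if its sum over any one coordinate is zero, for all values of the other coordinates. The space $\cH_j$ of harmonic functions is the orthogonal complement of the span of the functions that ignore some coordinate. It is preserved by $S_n$, acting on the values, and by $S_j$, acting on the coordinates.

Fix distinct values $y_{A^c}$ for the coordinates outside a set $A\subset[j]$, and split the unused elements of $[n]$ into two sets $Z$ and $Z'$. Using harmonicity in one coordinate at a time, we get
\begin{equation}\label{e.flip}
\sum_{z\in Z^A}u(y_{A^c},z)=(-1)^{|A|}\sum_{z\in(Z')^A}u(y_{A^c},z)\qquad(u\in\cH_j).
\end{equation}

For any function $u$ on $I_j$, let $Q_Au(y)$ be the average of $u$ over the $(N)_{|A|}$ tuples obtained from $y$ by replacing the coordinates in $A$ with distinct elements not occurring in $y$. Define
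$$Q:=\sum_{A\subset[j]}(-1)^{|A|}Q_A,\qquad\omega:=\sum_{A\subset[j]}\frac1{(N)_{|A|}}\sum_{\rho\in S_A}\rho\,.$$
Here $\omega$ is a central element of the group algebra of $S_j$, acting on the coordinates.

\begin{lemma}\label{l.proj}
The element $\omega$ is invertible, and the orthogonal projection to $\cH_j$ is $P_j=\omega^{-1}Q$. On every $L^p$, $p\geq 1$, the norm of $\omega^{-1}$ is at most $2$, and the norm of $P_j$ is at most $2^{j+1}$.
\end{lemma}

\begin{proof}
The sum of the coefficients of $\omega-1$ is $\sum_{r=1}^j(j)_r/(N)_r\leq\sum_{r\geq1}3^{-r}=1/2$. So the Neumann series gives an inverse whose coefficients have absolute sum at most $2$. Each $Q_A$ is a symmetric stochastic matrix, hence $Q$ has norm at most $2^j$ on $L^p$. If $u$ ignores the coordinate $a$, then $Q_Au=Q_{A\cup\{a\}}u$ for all $A$, so $Qu=0$. If $u\in\cH_j$, then \eqref{e.flip} with $Z'=\{y_a:a\in A\}$ gives $Qu=\omega u$.
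\end{proof}

For $x\in I_j$, write $u^x(\sigma):=u(\sigma(x_1),\dots,\sigma(x_j))$. We identify each $j$-element set $B\subset[n]$ with its increasing ordering, and write $\E_B$ for conditional expectation under $U$ given $\sigma|_B$. For a function $f$ on $S_n$, define its {\bf marginal} $f|_B$ on $I_j$ by $\E_Bf=(f|_B)^B$.

The second part of the next result is an analogue for $S_n$ of a moment inequality for product spaces that goes back to Bourgain \cite{Bou}.

\begin{propo}\label{p.type}
In the following formulas, $B$ runs over the $j$-element subsets of $[n]$.
\begin{itemize}
\item[{\bf (i)}] For every function $f$ on $S_n$, we have $f_j=\sum_B\big(\omega^{-1}P_j(f|_B)\big)^B$.
\item[{\bf (ii)}] For $1\leq p\leq2$ and any functions $u_B\in\cH_j$,
$$\Big\|\sum_B(u_B)^B\Big\|_p^p\leq16^j\sum_B\|u_B\|_p^p\,.$$
\end{itemize}
\end{propo}

\begin{proof}
Let $u\in\cH_j$ and $x\in I_j$. Put $A=\{a:x_a\notin B\}$ and $r=|A|$. Given $\sigma|_B$, the values $(\sigma(x_a))_{a\in A}$ are uniform distinct elements outside $\sigma(B)$. So \eqref{e.flip} gives
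\begin{equation}\label{e.cond}
\E_Bu^x=\frac{(-1)^r}{(N)_r}\sum_{x'}u^{x'},
\end{equation}
where $x'$ runs over the $r!$ orderings of $B$ that agree with $x$ outside $A$. If we condition on only $j-1$ cards, the same computation gives zero, because then $|Z'|=r-1$. Hence $u^x$ is orthogonal to $\cU_{\leq j-1}$. Since $\cH_j^\perp$ is spanned by functions of $j-1$ coordinates, it follows that the functions $u^x$ span $\cU_j$.

{\bf (i)} If $f\perp\cU_j$, then $f|_B\perp\cH_j$ for all $B$, and both sides vanish. So we may take $f=u^x$. By \eqref{e.cond}, $f|_B$ is then a linear combination of coordinate permutations of $u$. It is therefore harmonic, and, as $\omega$ is central, $(\omega^{-1}f|_B)^B=\E_B(\omega^{-1}u)^x$. Summing \eqref{e.cond} over $B$ shows that $\sum_B\E_Bv^x=(Qv)^x$ for every $v\in\cH_j$. Taking $v=\omega^{-1}u$ proves the claim.

{\bf (ii)} If $|B\setminus B'|=r$, then \eqref{e.cond} gives
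$$\big|\langle(u_B)^B,(u_{B'})^{B'}\rangle\big|\leq\binom Nr^{-1}\|u_B\|_2\|u_{B'}\|_2.$$
For a given $B$, there are $\binom jr\binom Nr$ such sets $B'$. Hence $\|\sum_B(u_B)^B\|_2^2\leq2^j\sum_B\|u_B\|_2^2$.

Now consider the linear map $(v_B)_B\mapsto\sum_B(P_jv_B)^B$ on arbitrary complex functions $v_B$, from $\ell^p(L^p(I_j))$ to $L^p(S_n)$. Its norm is at most $2^{j/2}$ for $p=2$, and at most $2^{j+1}$ for $p=1$ by Lemma~\ref{l.proj}. By the Riesz--Thorin theorem, it is at most $2^{j+1}$ in between, and $2^{p(j+1)}\leq16^j$.
\end{proof}

\section{Mixing of the whole deck}\label{s.deck}

\subsection{The lower bound}

We start with an estimate for two fixed matrices joined by a random permutation.

\begin{propo}\label{p.halves}
Let $A_1,A_2$ be doubly stochastic $n\times n$ matrices, let $w_1,w_2\geq2/n$, and let $m_a>0$ be the sum of those entries of $A_a$ that are at least $w_a$. For a uniform $\tau\in S_n$, put
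$$P(x,y)=\sum_zA_1(x,z)A_2(\tau z,y),\qquad\Lambda=\frac{m_1m_2}n\min(1,nw_1w_2).$$
Then $F(P)\geq\Lambda/(C\log n)$ with probability at least $1-C/\Lambda-C/\log n$, for an absolute constant $C$.
\end{propo}

\begin{proof}
We may assume that $n$ is large. Write $m=m_1m_2/n$ and $w=nw_1w_2$. Let $J$ be the matrix with all entries $1/n$, and let $D_a$ be the $0$--$1$ matrix marking the entries of $A_a$ that are at least $w_a$. It has at most $m_a/w_a\leq nm_a/2$ ones, and at most $1/w_a$ in any row or column. Put $D_1^\circ=D_1(I-J)$ and $D_2^\circ=(I-J)D_2$, and define
$$G(x,y)=\sum_zD_1^\circ(x,z)D_2^\circ(\tau z,y),\qquad T=\sum_{x,y}\Big(P(x,y)-\frac1n\Big)G(x,y).$$
With $d=\sqrt{P(x,y)}-n^{-1/2}$, we have $P(x,y)-1/n=d^2+2dn^{-1/2}$. Therefore
\begin{equation}\label{e.dual}
T\leq F(P)\max|G|+2\sqrt{F(P)\|G\|^2/n}\,.
\end{equation}

Each $G(x,y)$ is a centred hypergeometric variable, whose mean before centring is at most $1/w$. By the Chernoff bound, which is valid for sampling without replacement \cite{Hoe}, and a union bound, with probability at least $1-1/n$,
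\begin{equation}\label{e.Gmax}
\max|G|\leq C(1+w^{-1/2})\log n.
\end{equation}
Also, $\E\|G\|^2=\|D_1^\circ\|^2\|D_2^\circ\|^2/(n-1)\leq2nm/w$. So, with probability at least $1-1/\log n$,
\begin{equation}\label{e.GHS}
\|G\|^2\leq2nmw^{-1}\log n.
\end{equation}

Next we bound $T$ from below. We have $T=\sum_{z,z'}M_1(z,z')M_2(\tau z,\tau z')$, where
$$M_1=(A_1-J)^{\mathsf T}D_1^\circ,\qquad M_2=(A_2-J)(D_2^\circ)^{\mathsf T}.$$
These matrices have zero row and column sums, and they satisfy
\begin{equation}\label{e.M}
\Tr M_a\geq m_a/2,\qquad\|M_a\|^2\leq m_a/w_a,\qquad\sum_zM_a(z,z)^2\leq5m_a.
\end{equation}
Indeed, $\Tr M_a$ is the sum of $A_a-1/n$ over the marked entries, and $1/n\leq w_a/2$. The second bound holds because $A_a-J$ has operator norm at most $1$. For the third, let $r_x$ be the row sums of $D_1$. Then $|M_1(z,z)|\leq\sum_x(A_1(x,z)+1/n)=2$, while
$$\sum_z|M_1(z,z)|\leq\sum_{x,z}\Big(A_1(x,z)+\frac1n\Big)\Big(D_1(x,z)+\frac{r_x}n\Big)=m_1+\frac3n\sum_xr_x\leq\frac52m_1,$$
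and similarly for $M_2$.

Under conjugation by $S_n$, the matrices with zero row and column sums split into four irreducible components, of shapes $(n)$, $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$. (This decomposition is also used in \cite{Mir}.) The first is spanned by $I-J$. The second consists of the matrices $(I-J)\,\mathrm{diag}(v)\,(I-J)$ with $\sum_zv_z=0$. Such a matrix has squared norm $(1-2/n)\sum_zv_z^2$, and its inner product with $M_a$ is $\sum_zv_zM_a(z,z)$. So the projection of $M_a$ to this component has squared norm at most $2\sum_zM_a(z,z)^2$. The last two components have dimensions of order $n^2$. By Schur orthogonality and \eqref{e.M},
$$\E T=\frac{\Tr M_1\,\Tr M_2}{n-1}\geq\frac m4\,,\qquad\Var\,T\leq C\Big(\frac{m_1m_2}n+\frac{m_1m_2}{n^2w_1w_2}\Big)\leq\frac{2Cm^2}\Lambda\,.$$
Thus $T\geq m/8$ with probability $1-O(1/\Lambda)$. If this, \eqref{e.Gmax} and \eqref{e.GHS} all hold, then \eqref{e.dual} gives
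$$F(P)\geq\min\Big(\frac T{2\max|G|},\frac{nT^2}{16\|G\|^2}\Big)\geq\frac{m\min(1,w)}{C'\log n}\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} ii)]
Write $L=\log n$. Constants may depend on $c$ and $\eps$. Let $s$ minimize the convex function $(1+s)L-\Phi(s)$ on $[\eps,1]$, and put $\xi=\Phi'(s)$. We claim that
\begin{equation}\label{e.cases}
\xi\leq\max(1,2-2\eps)L\qquad\text{and}\qquad L+s\xi-\Phi(s)+\min(0,L-\xi)\geq\eps^2L.
\end{equation}
If $\xi>L$, then $s=1$, and $\xi\leq\Phi(1)\leq(2-2\eps)L$ by concavity. This gives the first inequality. If $\xi\geq L$, then $\xi=L$ or $s=1$, so the second expression equals $(1+s)L-\Phi(s)\geq\eps L$. If $\xi<L$, then $s=\eps$, and that expression is at least $L-\Phi(\eps)\geq\eps^2L$.

Tilt the law of each $K_i$ by the weight $K_i^{-s}$. Under the tilted law, $\log K_i$ has mean $\phi_i'(s)\leq C$. By \eqref{e.q}, its variance is at most $Cq_i\leq C'\phi_i(s)$, so the variances sum to $O(L)$. Cut the rounds into two consecutive intervals, and let $Y_1,Y_2$ be the sums of $\log K_i$ over them. We can place the cut so that the tilted means $\xi_1,\xi_2$ of $Y_1,Y_2$ are both $\xi/2+O(1)$. Put
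$$w_a=\exp(-\xi_a-L^{2/3}),\qquad p_a=\P(e^{-Y_a}\geq w_a).$$
By \eqref{e.cases}, $w_a\geq2/n$ for large $n$. By Chebyshev's inequality, $|Y_a-\xi_a|\leq L^{2/3}$ has tilted probability at least $1/2$. Undoing the tilt gives $p_1p_2\geq\frac14\exp(s\xi-\Phi(s)-2L^{2/3})$. So, by \eqref{e.cases} again, for large $n$,
\begin{equation}\label{e.many}
np_1p_2\min(1,nw_1w_2)\geq n^{\eps^2/2}.
\end{equation}

Let $A_1,A_2$ be the one-card matrices of the two intervals, and define $m_1,m_2$ as in Proposition~\ref{p.halves}. Run the shuffle during interval $a$, and let $N_a$ count the cards for which the product of the sizes of the blocks they visit is at most $1/w_a$. The trajectory of such a card has quenched probability at least $w_a$, hence $m_a\geq\E(N_a\mid\text{schedule})$. By Lemma~\ref{l.second} and negative association, $\E N_a=np_a$ and $\Var\,N_a\leq np_a$. Conditional expectation does not increase the variance, and $np_a\to\infty$ by \eqref{e.many}. So $m_a\geq np_a/2$ with probability tending to $1$.

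Relabelling the positions in the second interval by an independent uniform permutation does not change the law of the schedule, and $F$ is invariant under permutations of the columns. Thus $F(A_1A_2)$ has the same law as $F(P)$ in Proposition~\ref{p.halves}. By \eqref{e.many}, it tends to infinity in probability. Now Proposition~\ref{p.onecard} completes the proof.
\end{proof}

\subsection{The upper bound for the levels $j\leq\eta n$}\label{ss.low}

We first reduce Theorem~\ref{t.main} i) to bounded blocks. If the maximum in $\Psi$ is attained below $\eps/4$, we can move up to $\eps/4$ by monotonicity of $\Phi$. So there is some $s\in[\eps/4,1]$ with $\Phi(s)\geq(1+\eps/2)(1+s)\log n$.

For a large even constant $k$, split every block larger than $k$ into blocks of sizes between $k/2$ and $k$. This increases $\E K_i^{-s}$ by at most $q_i(k/2)^{-s}$. By \eqref{e.q}, it decreases $\phi_i(s)$ by at most
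$$\frac{(k/2)^{-\eps/4}}{c\,(1-2^{-\eps/4})}\,\phi_i(s).$$
Choose $k=k(c,\eps)$ large, use Lemma~\ref{l.refine}, and rename $\eps/4$ as $\eps$. For the rest of Section~\ref{s.deck}, we may thus assume that
\begin{equation}\label{e.standing}
\text{all blocks have size at most }k,\qquad s\in[\eps,1],\qquad\Phi(s)\geq(1+\eps)(1+s)\log n.
\end{equation}
Constants may now depend on $k$ and $\eps$. Put $p=1+s$, and fix a constant $D>5$ with $(1-5/D)(1+\eps)\geq1+\eps/2$.

For an interval $I$ of rounds, let $\Phi_I=\sum_{i\in I}\phi_i(s)$, and let $\nu_I$ be the quenched law of the product of the $g_i$, $i\in I$.

\begin{lemma}\label{l.return}
There is a constant $\eta\in(0,1/4]$ such that, if $\Phi_I\leq D+\log k$ and $Y\subset[n]$ has size $1\leq j\leq\eta n$, then
$$\E\Big(\nu_I\{\sigma:\sigma Y=Y\}^s\Big)\leq7^je^{-j\Phi_I}.$$
The same holds with the rounds of $I$ taken in reverse order.
\end{lemma}

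\begin{proof}
The order of the rounds will play no role. Put $\zeta=1/(D+\log k)$. Run the shuffle, and let $Y_i$ be the set of positions, just before round $i$, of the cards that started in $Y$. Call a block of round $i$ {\bf crowded} if it contains at least two points of $Y\cup Y_i$. Let $V$ be the total number of crowded blocks. A card started in $Y$ is {\bf calm} if it never moves and is never in a crowded block.

Suppose that the run maps $Y$ to itself. If one of these cards moves, then its last move takes it from a point of some $Y_i$ to a different point of $Y$, within a crowded block. So at most $kV$ of the $j$ cards are not calm.

For a fixed $A\subset Y$, the quenched probability that all cards of $A$ are calm is at most $\prod_{i\in I}\prod_{x\in A}K_i(x)^{-1}$. Indeed, it is zero if two points of $A$ share a block in some round, and otherwise this product is the probability that none of them moves. Hence
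$$\nu_I\{\sigma Y=Y\}\leq\sum_{\substack{A\subset Y\\|A|\geq(1-\zeta)j}}\ \prod_{i\in I}\prod_{x\in A}K_i(x)^{-1}+\P\big(V\geq\zeta j/k\mid\text{schedule}\big).$$
By subadditivity and concavity of $x\mapsto x^s$, together with \eqref{e.NA} and $\zeta\Phi_I\leq1$,
\begin{equation}\label{e.calm}
\E\Big(\nu_I\{\sigma Y=Y\}^s\Big)\leq(2e)^je^{-j\Phi_I}+\P(V\geq\zeta j/k)^s.
\end{equation}

Given the past, $Y\cup Y_i$ is a fixed set of at most $2j$ points. Generate $\pi_i$ by placing a uniform permutation of $[n]$ into fixed blocks. There are at most $q_in/2$ blocks that are not singletons, and each is crowded with probability at most $2k^2j^2/n^2$. These events are increasing functions of disjoint groups of negatively associated indicators. Multiplying over the blocks and then over the rounds, for $\theta>0$ we get
$$\E e^{\theta V}\leq\exp\Big(e^\theta k^2\eta j\sum_{i\in I}q_i\Big).$$
By \eqref{e.q}, $\sum_{i\in I}q_i\leq(D+\log k)/(1-2^{-\eps})$. Choose $\theta$ with $\eps(\theta\zeta/k-1)=D+\log k$, and then $\eta$ so small that $\E e^{\theta V}\leq e^j$. By Markov's inequality, the last term of \eqref{e.calm} is at most $e^{-j\Phi_I}$. Since $2e+1<7$, we are done.
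\end{proof}

Fix this $\eta$. The rounds in $I$ act on functions on $I_j$ by the random operator
$$W_Iu(y):=\sum_\sigma\nu_I(\sigma)\,u(\sigma^{-1}y).$$
It is a contraction on $L^p$, it preserves $\cH_j$, and it commutes with $P_j$ and $\omega$.

\begin{propo}\label{p.contract}
If $1\leq j\leq\eta n$, $u\in\cH_j$ and $\Phi_I\leq D+\log k$, then
$$\E\|W_Iu\|_p^p\leq e^{(5-\Phi_I)j}\,\|u\|_p^p\,.$$
\end{propo}

\begin{proof}
For tuples, let $M(y,x)=\nu_I\{\sigma:\sigma^{-1}y=x\}$, and define $M(Y,B)$ for sets in the same way. Relabel the schedule by an independent uniform permutation $\tau$. This shows that $\E\|W_Iu\|_p^p$ is the average over $y\in I_j$ of
$$\E\Big|\sum_xM(y,x)\,u^x(\tau)\Big|^p.$$
Let $Y$ be the set of entries of $y$, and group the tuples $x$ according to their sets of entries $B$. The sum becomes $\sum_B(u_B)^B(\tau)$, with $u_B\in\cH_j$ and $\|u_B\|_p\leq M(Y,B)\|u\|_p$. Proposition~\ref{p.type}~(ii), applied to the average over $\tau$, bounds the last display by
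$$16^j\,\|u\|_p^p\;\E\sum_BM(Y,B)^{1+s}.$$

The sum here is the quenched expectation of $M(Y,\sigma^{-1}Y)^s$, where $\sigma$ has law $\nu_I$. Now $\sigma^{-1}$ is a block shuffle with the rounds in reverse order, and $M(Y,\sigma^{-1}Y)$ is the conditional probability that a second run of it sends $Y$ to the same set as the first. By Lemma~\ref{l.second}, this variable has the same law as the quenched probability that the reversed shuffle preserves $Y$. Lemma~\ref{l.return} and $16\cdot7<e^5$ finish the proof.
\end{proof}

Since $\phi_i(s)\leq\log k$, we can cut the rounds into consecutive intervals with $D\leq\Phi_I\leq D+\log k$, followed by a remainder with $\Phi_I<D$. Different intervals are independent, and $5-\Phi_I\leq-(1-5/D)\Phi_I$ for all of them but the remainder. So the operator $W$ of the full schedule satisfies, for $u\in\cH_j$,
\begin{equation}\label{e.W}
\E\|Wu\|_p^p\leq e^{-j(1-5/D)(\Phi(s)-D)}\|u\|_p^p\leq e^{Dj}\,n^{-(1+\eps/2)(1+s)j}\,\|u\|_p^p\,.
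\end{equation}

Let $f=n!\,\nu$ be the quenched density. Its marginals are $f|_B=W\delta_B$, where $\delta_B$ is $(n)_j$ times the indicator of the tuple $B$. Note that $\|\delta_B\|_p^p\leq n^{sj}$. Combining both parts of Proposition~\ref{p.type} with Lemma~\ref{l.proj} and \eqref{e.W},
$$\E\|f_j\|_p^p\leq16^j\sum_B\E\big\|W\omega^{-1}P_j\delta_B\big\|_p^p\leq C^j\,n^{(1+s)j}\,n^{-(1+\eps/2)(1+s)j}\leq\big(Cn^{-\eps/2}\big)^j.$$
As $p\leq2$, for large $n$ we conclude that
\begin{equation}\label{e.low}
\sum_{1\leq j\leq\eta n}\E\|f_j\|_1\leq\sum_{j\geq1}\big(Cn^{-\eps/2}\big)^{j/2}=o(1).
\end{equation}

\subsection{The upper bound for the levels $j>\eta n$}

Let $d_\lambda$ be the dimension of the irreducible representation $V_\lambda$. For a type $\mu$, let $a_\lambda(\mu)\,d_\lambda$ be the dimension of the subspace of $V_\lambda$ fixed by the Young subgroup $S_\mu$; this is a Kostka number. Round $i$ acts on $V_\lambda$ as an orthogonal projection, and by Schur's lemma the mean of this projection is $a_\lambda(\mu^i)$ times the identity. Using Plancherel's formula and averaging over one round at a time, as in \cite{DS,Mir}, we obtain
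\begin{equation}\label{e.Planch}
\E\Big\|\sum_{j>\eta n}f_j\Big\|_2^2=\sum_{\lambda:\ \lambda_1<(1-\eta)n}d_\lambda^2\prod_{i=1}^ta_\lambda(\mu^i).
\end{equation}

The relevant exponent is now $1/2$. Note that \eqref{e.standing} implies
\begin{equation}\label{e.half}
\Phi(1/2)\geq(1+\eps)\log n.
\end{equation}
For $s\leq1/2$ this is monotonicity, while for $s>1/2$ concavity gives $\Phi(1/2)\geq\Phi(s)/(2s)$.

For a diagram $\kappa$ with $N$ cells, let $b_r(\kappa)=a_\kappa(r,1,\dots,1)$. By Pieri's rule,
$$a_\kappa(r,\mu')=\sum_{\kappa'}\frac{d_{\kappa'}}{d_\kappa}\,a_{\kappa'}(\mu'),$$
where $\kappa'$ runs over the diagrams obtained by removing a horizontal strip of size $r$. The coefficients $d_{\kappa'}/d_\kappa$ sum to $b_r(\kappa)$. So, for any ordering of the parts of $\mu$, and any $m$ up to their number,
\begin{equation}\label{e.peel}
a_\lambda(\mu)\leq\prod_{\ell=1}^m\max\big\{b_{\mu_\ell}(\kappa):\ \kappa\subset\lambda,\ |\kappa|=|\lambda|-\mu_1-\dots-\mu_{\ell-1}\big\}.
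\end{equation}

The number $b_r(\kappa)\,d_\kappa$ counts the standard tableaux of skew shape $\kappa/(r)$. The formula of Okounkov and Olshanski \cite{OO} for skew dimensions states that
$$b_r(\kappa)=\frac1{(N)_r}\sum_{i_1\leq\dots\leq i_r}(\kappa_{i_1}-r+1)(\kappa_{i_2}-r+2)\cdots\kappa_{i_r}.$$
In each product, a factor exceeds the previous one by at most $1$, and the last factor is nonnegative. So a product with a negative factor vanishes. Writing $h_r$ for the complete homogeneous symmetric polynomial and $x=\kappa/N$, it follows that
\begin{equation}\label{e.br}
b_r(\kappa)\leq h_r(x)+O(1/N)\qquad(r\leq k).
\end{equation}
Also, for any nonnegative vector $y$ with sum $\gamma\leq1$,
\begin{equation}\label{e.hr}
h_r(y)\leq\frac{\gamma^r}{r!}+\max_iy_i,
\end{equation}
because the monomials with a repeated variable contribute at most $\gamma^{r-2}\sum_iy_i^2$. Finally, we will use that $(r)_v\geq r^{v/2}$ for $0\leq v\leq r$, which follows from $r!\geq r^{r/2}$.

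Following the idea of Vershik and Kerov \cite{VK}, we separate the long rows of a diagram from the rest. Given $R$, let $\gamma(\lambda)$ be the fraction of the cells of $\lambda$ that lie outside its first $R$ rows.

\begin{propo}\label{p.kostka}
Let $\mu$ be a type with blocks of size at most $k$, and let $K$, $q$ and $\phi$ be the associated quantities. The following hold for large $n$, uniformly in $\mu$ and $\lambda$.
\begin{itemize}
\item[{\bf (i)}] There is $c_1=c_1(k,\eta)>0$ such that $\lambda_1<(1-\eta)n$ implies $-\log a_\lambda(\mu)\geq c_1n\,\phi(1/2)$.
\item[{\bf (ii)}] For every $\delta\in(0,1)$ there is $R=R(k,\delta)$ such that $-\log a_\lambda(\mu)\geq(\gamma(\lambda)-\delta)\,n\,\phi(1/2)$.
\end{itemize}
\end{propo}

\begin{proof}
{\bf (i)} There are at least $qn/k$ parts of size at least $2$. Apply \eqref{e.peel} to as many of them as possible, up to $\lfloor\eta n/(2k)\rfloor$, so that $m\geq\eta qn/(4k)$. Each $\kappa$ that occurs has $N\geq(1-\eta/2)n$, hence $x_1\leq1-\eta/2$. By \eqref{e.br}, for $r\geq2$,
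$$b_r(\kappa)\leq b_2(\kappa)\leq\frac{1+x_1}2+O(1/n)\leq e^{-\eta/5}.$$
Since $\phi(1/2)\leq\sqrt k\,q$ by \eqref{e.q}, the claim follows.

{\bf (ii)} Write $\gamma=\gamma(\lambda)$. We may assume $\gamma\geq\delta$, and we distinguish two cases.

Suppose first that $q\leq\delta/4$. Apply \eqref{e.peel} to all parts of size at least $2$. Each $\kappa$ that occurs has $N\geq n/2$ and $\gamma':=\gamma(\kappa)\geq\gamma-\delta/4$. Split $x$ into its first $R$ entries and the others, which are at most $1/R$. By \eqref{e.hr},
\begin{align*}
h_r(x)&\leq\sum_{v=0}^r\binom rv\frac{(1-\gamma')^{r-v}(\gamma')^v}{(r)_v}+\frac kR\\
&\leq\big(1-\gamma'+\gamma'r^{-1/2}\big)^r+\frac kR\ \leq\ e^{-\gamma'r(1-r^{-1/2})}+\frac kR\,.
\end{align*}
For $R$ and $n$ large, this gives $b_r(\kappa)\leq\exp\big(-(\gamma-\delta/2)\,r(1-r^{-1/2})\big)$ for all $2\leq r\leq k$. The sum of $r(1-r^{-1/2})$ over the parts of $\mu$ is $n(1-\E K^{-1/2})$, which is at least $(1-q)\,n\,\phi(1/2)$ by \eqref{e.q}. As $(\gamma-\delta/2)(1-\delta/4)\geq\gamma-\delta$, this case is complete.

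Suppose now that $q>\delta/4$. Then $\phi(1/2)\geq\delta/14$ by \eqref{e.q}, so it is enough to prove
\begin{equation}\label{e.goal}
\log a_\lambda(\mu)\leq-\gamma n\,\phi(1/2)+\frac{Cn}{\sqrt R}+R\sqrt{n(1+\log n)}\,,
\end{equation}
with $C$ depending only on $k$. Let $\lambda^+$ consist of the first $R$ rows of $\lambda$, and $\lambda^-$ of the others. By the Littlewood--Richardson rule, $V_\lambda$ is contained in the representation $V$ induced from $V_{\lambda^+}\otimes V_{\lambda^-}$, whose dimension is $\binom n{\gamma n}d_{\lambda^+}d_{\lambda^-}$.

By the hook length formula, $\dim V/d_\lambda$ is the product, over the cells of $\lambda^+$, of the ratio of their hook lengths in $\lambda$ and in $\lambda^+$. Let $z_1,\dots,z_b$ be the column lengths of $\lambda^-$. For a cell in column $\ell\leq b$ the ratio is at most $1+z_\ell/(b-\ell+1)$, and for the other cells it is $1$. Using $\log(1+y)\leq\sqrt y$ and Cauchy--Schwarz,
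\begin{equation}\label{e.hook}
\log\frac{\dim V}{d_\lambda}\leq R\sum_{\ell=1}^b\sqrt{\frac{z_\ell}{b-\ell+1}}\leq R\sqrt{n(1+\log n)}\,.
\end{equation}

The space $V$ is a direct sum of copies of $V_{\lambda^+}\otimes V_{\lambda^-}$, indexed by the sets $Y\subset[n]$ of size $\gamma n$. If $Y$ meets the blocks of $\mu$ in $r_1,r_2,\dots$ points, then its $S_\mu$-orbit has size $\prod_\ell\binom{\mu_\ell}{r_\ell}$. Counting invariant vectors orbit by orbit, with $Y$ uniformly random,
\begin{equation}\label{e.orbits}
a_\lambda(\mu)\leq\frac{\dim V}{d_\lambda}\;\E\Big(a_{\lambda^-}(r_1,r_2,\dots)\prod_\ell\binom{\mu_\ell}{r_\ell}^{-1}\Big).
\end{equation}

The rows of $\lambda^-$ have length at most $n/R$. So, if $\kappa\subset\lambda^-$ has at least $n/\sqrt R$ cells, then \eqref{e.br} and \eqref{e.hr} give $b_r(\kappa)\leq1/r!+2/\sqrt R$ for large $n$. Use this in \eqref{e.peel} until fewer than $n/\sqrt R$ cells remain, and use $1\leq k^r/r!$ for the remaining parts. We get
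$$a_{\lambda^-}(r_1,r_2,\dots)\leq e^{Cn/\sqrt R}\prod_\ell\frac1{r_\ell!}\,.$$
By the same negative association bound as in \eqref{e.NA},
$$\E\prod_\ell\frac1{(\mu_\ell)_{r_\ell}}\leq\E\prod_\ell\mu_\ell^{-r_\ell/2}\leq e^{-\gamma n\phi(1/2)}.$$
Together with \eqref{e.hook} and \eqref{e.orbits}, this proves \eqref{e.goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} i)]
Take $\delta=\eps c_1/2$ in Proposition~\ref{p.kostka}, where we may assume $c_1<1$. For $\lambda_1<(1-\eta)n$ and $\gamma=\gamma(\lambda)$, that proposition and \eqref{e.half} give
$$-\sum_{i=1}^t\log a_\lambda(\mu^i)\geq(1+\eps)\max(\gamma-\delta,c_1)\,n\log n\geq(\gamma+\delta)\,n\log n.$$
On the other hand, $d_{\lambda^+}\leq R^n$ and $d_{\lambda^-}^2\leq(\gamma n)!$, so $d_\lambda^2\leq(\dim V)^2\leq(2R)^{2n}n^{\gamma n}$. There are at most $2^n$ partitions of $n$. Hence \eqref{e.Planch} is at most $(8R^2)^nn^{-\delta n}=o(1)$. Since $f_0=1$, combining this with \eqref{e.low} gives $2\E\Delta=\E\|f-1\|_1\to0$.
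\end{proof}

\section{The buffer shuffle and mix networks}\label{s.appl}

If $\phi$ is smooth and concave, with $\phi(0)=0<\phi'(0)$, then the derivative of $(1+s)/\phi(s)$ has the sign of $\phi(s)-(1+s)\phi'(s)$. This expression is nondecreasing, and negative at $0$. Hence
\begin{equation}\label{e.freeze}
\text{the minimum in \eqref{e.tstar} is at }s=1\quad\Longleftrightarrow\quad\phi(1)\leq2\phi'(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.buffer}]
There are $n-k+1$ blocks, so Theorem~\ref{t.main} applies, with
$$\phi(s)=-\log\Big(1-\frac kn(1-k^{-s})\Big).$$
For fixed $k$, we have $\phi(s)\sim\frac kn(1-k^{-s})$ uniformly in $s$, hence
$$t_*\sim\frac nk\log n\cdot\min_{0<s\leq1}\frac{1+s}{1-k^{-s}}\,.$$
By \eqref{e.freeze}, the minimum is at $s=1$ if and only if $k-1\leq2\log k$, that is, for $k=2,3$. For $k\geq4$, the unique minimizer is the solution $s_k\in(0,1)$ of $1-k^{-s}=(1+s)k^{-s}\log k$. The minimum is then $k^{s_k}/\log k=1+s_k+1/\log k$. This proves i) and ii).

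In case iii), $\phi(s)\leq\log\frac n{n-k}$ for all $s$, and the ratio of the two sides tends to $1$ for every fixed $s>0$. Taking $s$ arbitrarily small gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.mix}]
Given their types, the partitions are independent and uniform, so we can apply Theorem~\ref{t.main} conditionally on the types. It suffices to consider $t=O(\log n)$ rounds. For fixed $s\in(0,1]$, the conditional value of $e^{-\phi_i(s)}$ is
$$Z_i(s)=\frac1n\sum_xK_i(x)^{-s}.$$
Sending one message to a different server changes $Z_i(s)$ by at most $2/n$. By the bounded differences inequality, with probability tending to $1$, we have $|Z_i(s)-\E Z_i(s)|\leq n^{-1/3}$ for all $i\leq t$.

A message at an honest server shares it with a $\mathrm{Binomial}(n-1,1/M)$ number of others. Hence $\E Z_i(s)\to e^{-\phi(s)}$, where $\phi$ is the function in the statement if $n/M\to\alpha$, and $\phi(s)=\log(1/\beta)$ for all $s>0$ if $n/M\to\infty$. The case $s=1$ shows that, with probability tending to $1$, all rounds have at least $cn$ blocks, for some $c>0$. Since $\Phi$ is monotone, using a fine finite grid of values of $s$ shows that
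$$\Psi/t\to\sup_{0<s\leq1}\frac{\phi(s)}{1+s}$$
in probability. Theorem~\ref{t.main} now gives both cutoff statements.

Finally, let $\alpha=1$ and $\beta=0$. Then $\E(1+Z)^{-1}=1-1/e$, so $\phi(1)=\log\frac e{e-1}<0.46$. Keeping only the terms $Z=1$ and $Z=2$ in the derivative,
$$\phi'(1)\geq\frac1{e-1}\Big(\frac{\log2}2+\frac{\log3}6\Big)>0.3.$$
By \eqref{e.freeze}, the minimum is at $s=1$.
\end{proof}

\end{document}
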